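\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\newcommand{\LST}{\mathscr{L}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\NF}{\mathscr{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SZ}{Str\'{o}\.{z}yna and \.{Z}o{\l}\k{a}dek}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the parametric normal form for Bogdanov--Takens singularity; the generalized saddle-node case}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\rule{\textwidth}{0.012in}

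\medskip
\noindent We give a short, self-contained proof of the Gazor--Moazeni parametric normal form for the generalized saddle-node case of Bogdanov--Takens singularity. It rests on one two-term relation between monomials, and it also covers the resonant cases that their theorem leaves out. One unfolding term, present in their examples but missing from their general statement, has to be restored; we show that the statement is false without it.

\section{Introduction}

Consider a real formal planar vector field $v=-x\partial_y+\cdots$, where the dots stand for nonlinear terms, and put
\[
E:=x\partial_x+y\partial_y,\qquad A_j:=y^{j+1}\partial_x\quad(j\ge-1),\qquad B_k:=y^kE\quad(k\ge0).
\]
The fields $A_j$ are Hamiltonian and the fields $B_k$ are Eulerian. We say, with Gazor and Moazeni \cite{GM}, that $v$ is in the \emph{generalized saddle-node case} if for some $s\ge1$ it has a classical normal form
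\begin{equation}\label{cls}
-x\partial_y+\sum_{j>2s}a_jA_j+\sum_{k\ge s}b_kB_k,\qquad b_s\ne0 .
\end{equation}
A \emph{perturbation} of $v$ is a formal family $w(x,y,\mu)$, $\mu\in\mathbb{R}^p$, with $w(x,y,0)=v$.

We prove that changes of state variables, time rescaling and reparametrization bring every non-degenerate perturbation, up to degree $N$ in $(x,y)$, to the form
\begin{equation}\label{PNF}
\begin{aligned}
\dot x&=\mu_s+\mu_{s+1}y+\sum_{i=1}^n(\alpha_{j_i}+\mu_{i+s+1})y^{j_i+1}+xy^s+\sum_{k=0}^{s-2}\mu_{k+1}xy^k,\\
\dot y&=-x+y^{s+1}+\sum_{k=0}^{s-2}\mu_{k+1}y^{k+1};
\end{aligned}
\end{equation}
see Theorem \ref{main}. The constants $\alpha_j$ are the coefficients of an orbital normal form of $v$, and they vanish for $j\le2s$. To describe the indices, let
\begin{equation}\label{J}
\begin{aligned}
\rho&:=s^2+3s,& K&:=\{k(s+1)+2s\mid k\ge1,\ k\ne s\},\\
r&:=\min\{j\ne\rho\mid\alpha_j\ne0\},\qquad& J&:=\{j\ge-1\mid j\notin K,\ j\ne r+s^2+s\},
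\end{aligned}
\end{equation}
with $\min\emptyset=\infty$. Then $j_1<\dots<j_n$ are the elements of $J$ with $1\le j<N$.

This is the main theorem of \cite{GM} (Theorem 5.3 there), with one extension and one correction. Let $r_1<r_2$ be the first two indices with $\alpha_j\neq0$. That paper treats the case $r_1\ne\rho$, where $r=r_1$, and separately the case $r_1=\rho$, where $r=r_2$. In the second case it assumes $r_2<2s^2+4s$; we need no such assumption. The correction is that \cite{GM} also admits $k=0$ in $K$, and so omits the parameter in front of $y^{2s+1}$. Proposition \ref{needed} shows that this parameter cannot be omitted.

The proof in \cite{GM} is the only earlier proof of the parametric theorem that we know. It expands vector fields in the $\mathfrak{sl}_2$-basis of Baider and Sanders \cite{BS}, solves the homological equations by nested sums of Pochhammer symbols, and appeals to the spectral sequence theory of \cite{GY}. From \cite{BS,GM} we keep the grading and the idea of using the symmetry $x^sE$ to remove one further term.

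Without parameters, the formal orbital classification of nilpotent singularities is due to \SZ{} \cite{SZ03}, and we claim no new classification of that kind. (The leading part of \eqref{cls} amounts to $\ddot y=(s+2)y^s\dot y-y^{2s+1}$, so in their terminology it falls under the generalized saddle case; see also \cite{FM}.) Algaba, Garc\'{\i}a and Gin\'e \cite{AGG} derive related orbital normal forms from a conservative--dissipative splitting. We borrow from \SZ{} \cite{SZ15} the device of making the homological equation scalar by a wedge product with the vector field. The passage from an infinitesimal statement to families is standard in unfolding theory; see for instance \cite{Mur}.

What shortens the proof is that, in the coordinates of \eqref{cls}, the scalar operator sends each monomial to a combination of just two monomials. The constants that have to be nonzero are then products of positive numbers, and we never evaluate them. Neither the sums of \cite{GM} nor the period integrals of \cite{SZ15} are needed, and no result of the papers above is used.

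Section \ref{sec2} sets up the grading and the two-term relation. Section \ref{sec3} obtains the orbital normal form, and Section \ref{sec4} adds the parameters. Section \ref{sec5}, which is not part of the proof, justifies the correction and compares the result with the computations of \cite{GM}.

\section{Algebraic structures}\label{sec2}

Let $\R:=\mathbb{R}[[x,y]]$ and $\LST:=\R\partial_x+\R\partial_y$. Assign the \emph{grades}
\[
\delta(x)=s+1,\qquad\delta(y)=1,\qquad\delta(\partial_x)=-s-1,\qquad\delta(\partial_y)=-1 .
\]
Grades add under products and brackets, and $\delta(A_j)=j-s$, $\delta(B_k)=k$. The word \emph{homogeneous} always refers to the grade, while \emph{degree} means the ordinary degree in $(x,y)$. The field
\[
\B:=-x\partial_y+y^sE=P\partial_x+Q\partial_y,\qquad P:=xy^s,\quad Q:=y^{s+1}-x,
\]
has grade $s$.

An \emph{equivalence} is an invertible formal change of state variables together with a time rescaling, that is, multiplication by a series with nonzero constant term. For families, both may depend on $\mu$. After dividing \eqref{cls} by $b_s$ and substituting $b_sx$ for $x$, we may assume that
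\begin{equation}\label{lead}
v=\B+\text{terms of grade}>s .
\end{equation}

A \emph{generator} is a pair $G=(X,g)\in\LST\times\R$, acting on fields by $Gu:=[X,u]+gu$. Suppose that all terms of $G$ have positive grade, or that $G$ depends on $\mu$ and vanishes at $\mu=0$. Then $e^G$ converges formally and is an equivalence. Indeed, the rule $G(fu)=(Xf+gf)u+f[X,u]$ and the binomial formula give $e^Gu=e^{X+g}(1)\cdot e^{\ad X}u$, which is a unit times the pullback of $u$ by the time-one map of $X$.

A field of grade $d$ is called \emph{removable} if it equals $G\B$ for a generator $G$ of grade $d-s$. For $u=u_1\partial_x+u_2\partial_y$ and $f\in\R$ define
\[
u\wedge\B:=Qu_1-Pu_2,\qquad Df:=\B(f)-(s+2)y^sf,
\]
and write $f\equiv h$ when $f-h\in D(\R)$.

\begin{lem}\label{wedge}
A field $u$ of grade $d\ge s-1$ is removable if $u\wedge\B\equiv0$.
\end{lem}

\begin{proof}
Since $\operatorname{div}\B=(s+2)y^s$, differentiating $X\wedge\B=(dx\wedge dy)(X,\B)$ along $\B$ gives
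\[
[\B,X]\wedge\B=D(X\wedge\B).
\]
The polynomial $u\wedge\B$ has grade $d+2s+2$ and $D$ raises grades by $s$. Hence $u\wedge\B=Df$ with $f$ of grade $d+s+2\ge2s+1$. Such an $f$ lies in the ideal $(P,Q)$, because $x=y^{s+1}-Q$ and $y^{2s+1}=P+y^sQ$. So $f=X\wedge\B$ with $X$ of grade $d-s$, and $(u-[\B,X])\wedge\B=0$. As $P$ and $Q$ are coprime, $u-[\B,X]=g\B$ for a polynomial $g$ of grade $d-s$.
\end{proof}

On monomials,
\begin{equation}\label{D}
D(x^iy^j)=(i+j-s-2)\,x^iy^{j+s}-j\,x^{i+1}y^{j-1}.
\end{equation}
Applying this to $x^{i-1}y^{j+1}$ gives the relation on which the proof rests:
\begin{equation}\label{rel}
(j+1)\,x^iy^j\equiv(i+j-s-2)\,x^{i-1}y^{j+s+1}\qquad(i\ge1,\ j\ge0).
\end{equation}

\begin{lem}\label{span}
Let $M$ be a power of $y$, or a monomial of degree greater than $s+2$. Then every polynomial of the same grade as $M$ is congruent to a constant multiple of $M$.
\end{lem}

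\begin{proof}
Each use of \eqref{rel} lowers the power of $x$ by one and raises the degree by $s$. Thus any monomial of grade $m$ is congruent to $cy^m$ for some $c$. If its degree exceeds $s+2$, then every factor met on the way is positive, and so $c>0$.
\end{proof}

\section{The orbital normal form}\label{sec3}

We first determine what can be removed by means of $\B$ alone.

\begin{lem}\label{first}
Modulo removable fields, every field of grade $d$ is a linear combination of those among $B_0,\dots,B_{s-2}$ and $A_j$ $(j\notin K)$ that have grade $d$.
\end{lem}

\begin{proof}
Let $d\le s-2$. The fields of grade $d$ are spanned by $A_{d+s}$, by $B_d$ if $d\ge0$, and by $y^{d+1}\partial_y$ if $d\ge-1$. Here $d+s\notin K$, and the last field is eliminated by
\[
[\B,A_d]=d\,A_{d+s}-(d+1)B_d+(d+2)\,y^{d+1}\partial_y ,
\]
where the middle term is absent for $d=-1$.

Let $d\ge s-1$ and $j:=d+s$. By \eqref{rel},
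\begin{equation}\label{Aj}
A_j\wedge\B=y^{j+s+2}-xy^{j+1}\equiv\frac{s+2}{j+2}\,y^{j+s+2}.
\end{equation}
Lemmas \ref{wedge} and \ref{span} therefore reduce every field of grade $d$ to a multiple of $A_j$. Suppose now that $j=k(s+1)+2s\in K$. By \eqref{D},
\[
D(x^{k+2})=(k-s)\,x^{k+2}y^s .
\]
The monomial $x^{k+2}y^s$ has grade $j+s+2$. It is congruent to zero because $k\ne s$, and its degree exceeds $s+2$ because $k\ge1$. By the same two lemmas, every field of grade $d$ is removable.
\end{proof}

One more grade is cleared by a symmetry of $\B$.

\begin{lem}\label{second}
Let $v=\B+\sum_{j>2s}\alpha_jA_j$, and suppose that the number $r$ in \eqref{J} is finite. For every field $u$ of grade $r+s^2$ there is a generator $G$, with all terms of positive grade, such that $Gv=u+{}$terms of higher grade.
\end{lem}

\begin{proof}
The field $Y:=x^sE$ has grade $s(s+1)$. It commutes with $\B$, since $[E,\B]=sy^sE$ and $\B(x^s)=sx^sy^s$. We extend it to a generator that annihilates $\B+\alpha_\rho A_\rho$. Put $S_k:=0$ for $k<s$ and $S_s:=(Y,0)$. For $k>s$ choose recursively a generator $S_k$ of grade $k(s+1)$ with
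\[
S_k\B=-\alpha_\rho\,S_{k-s}A_\rho .
\]
This is possible because the right side has grade $k(s+1)+s$, where every field is removable by Lemma \ref{first}. The sum $S:=\sum_kS_k$ satisfies $S(\B+\alpha_\rho A_\rho)=0$, and hence
\[
Sv=\alpha_r[Y,A_r]+\text{terms of grade}>r+s^2 .
\]
Now $[Y,A_r]=rx^sA_r-sx^{s-1}y^{r+1}E$ and $E\wedge\B=-x^2$. One use of \eqref{rel} gives
\[
[Y,A_r]\wedge\B=r\,x^sy^{r+s+2}-(r-s)\,x^{s+1}y^{r+1}\equiv(s+2)\,x^{s+1}y^{r+1}.
\]
The last monomial has degree greater than $s+2$. By Lemmas \ref{wedge} and \ref{span}, $u=c\,[Y,A_r]+G'\B$ for a constant $c$ and a generator $G'$ of grade $r+s^2-s>0$. Take $G:=(c/\alpha_r)S+G'$.
\end{proof}

\begin{thm}\label{orbital}
Every field $v$ in the generalized saddle-node case is equivalent to a field
\[
v_0=\B+\sum_{j\in J}\alpha_jA_j,\qquad\alpha_j=0\ \text{ for } j\le2s,
\]
with $J$ given by \eqref{J}. If $\NF$ is the space of formal linear combinations of $B_0,\dots,B_{s-2}$ and $A_j$ $(j\in J)$, then
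\begin{equation}\label{inf}
\LST=\NF+\{Gv_0\mid G\in\LST\times\R\}.
\end{equation}
\end{thm}

\begin{proof}
If all terms of $G$ have positive grade and $Gv$ begins in grade $d$, then $e^Gv=v+Gv$ up to terms of grade greater than $d$. Starting from \eqref{lead}, we may thus normalize the grades $d=s+1,s+2,\dots$ in turn by Lemma \ref{first}. The generators have grades $d-s\to\infty$, so the equivalences compose to a formal limit. The result is $\B+\sum\alpha_jA_j$, summed over $j>2s$, $j\notin K$, and it defines $r$.

If $r$ is finite, Lemma \ref{second} cancels the term of grade $r+s^2$, which is a multiple of $A_{r+s^2+s}$. This changes no lower grade, so it does not change $r$. We then normalize the grades above $r+s^2$ again by Lemma \ref{first} and obtain $v_0$.

For \eqref{inf}, let $u\in\LST$ begin in grade $d$. Subtracting a suitable $Gv_0$ and an element of $\NF$ of grade $d$ leaves a field that begins in a higher grade. This follows from Lemma \ref{second} if $d=r+s^2$, and otherwise from Lemma \ref{first}, with $G$ of grade $d-s$. Repeating this step produces formally convergent sums.
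\end{proof}

\section{Parametric normal form}\label{sec4}

Keep $v_0$, $J$ and $\NF$ as in Theorem \ref{orbital}. A \emph{parametric normal form} of a perturbation $w$ of $v$ is a family equivalent to $w$ of the shape
\begin{equation}\label{pre}
v_0+\sum_{k=0}^{s-2}\lambda_k(\mu)B_k+\sum_{j\in J}\nu_j(\mu)A_j,\qquad\lambda_k(0)=\nu_j(0)=0 .
\end{equation}
Fix $N>2s$, and let $j_1<\dots<j_n$ be the elements of $J$ with $1\le j<N$. The terms of degree at most $N$ in \eqref{pre} involve the $n+s+1$ functions
\[
\Phi:=(\lambda_0,\dots,\lambda_{s-2},\ \nu_{-1},\ \nu_0,\ \nu_{j_1},\dots,\nu_{j_n}).
\]
Following \cite{GM}, we call $w$ \emph{non-degenerate} if it has a parametric normal form with
\begin{equation}\label{rank}
\operatorname{rank}\frac{\partial\Phi}{\partial\mu}(0)=n+s+1 .
\end{equation}
(The intermediate form in \cite{GM} carries a factor $a(\mu)$, with $a(0)=1$, in front of $-x\partial_y$. We absorb it into $x$ before taking the rank.)

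\begin{thm}\label{main}
Let $v$ be in the generalized saddle-node case. Every perturbation $w$ of $v$ has a parametric normal form \eqref{pre}. If $w$ is non-degenerate, then an equivalence and an invertible reparametrization take it to a family whose terms of degree at most $N$ are given by \eqref{PNF}, with $\alpha_j=0$ for $j\le2s$.
\end{thm}

\begin{proof}
By Theorem \ref{orbital} we may assume that $w=v_0+\sum_{|\m|\ge1}\mu^\m w_\m$ with $w_\m\in\LST$. Let $l\ge1$, and suppose that $w_\m\in\NF$ whenever $1\le|\m|<l$. For each $\m$ with $|\m|=l$, use \eqref{inf} to choose $G_\m$ with $w_\m+G_\m v_0\in\NF$. For $G:=\sum_{|\m|=l}\mu^\m G_\m$ we have
\[
e^Gw=w+\sum_{|\m|=l}\mu^\m G_\m v_0+O(|\mu|^{l+1}),
\]
so the supposition now holds with $l+1$ in place of $l$. These equivalences converge formally in $\mu$, and their limit gives \eqref{pre}.

Now take a parametric normal form that satisfies \eqref{rank}. By the formal inverse function theorem, the components of $\Phi$ are the first $n+s+1$ coordinates of an invertible change of parameters. Renaming them $\mu_1,\dots,\mu_{n+s+1}$ gives \eqref{PNF}.
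\end{proof}

\begin{rem}
If a perturbation happens to have $\nu_{2s}=0$ identically, and the other components of $\Phi$ have independent differentials at $0$, then the same last step gives \eqref{PNF} without the index $2s$. This is the formula printed in \cite{GM}.
\end{rem}

\section{Examples}\label{sec5}

We first show that the index $2s$ has to stay in general.

\begin{prop}\label{needed}
No equivalence and reparametrization take a non-degenerate perturbation to a family whose terms of degree at most $N$ have the form \eqref{PNF} with $2s$ deleted from the list $j_1,\dots,j_n$.
\end{prop}

\begin{proof}
For a family $w$ put $w_0:=w|_{\mu=0}$. Call $w$ \emph{complete} if $\LST$ is the sum of three spaces: the fields $Gw_0$, the real span of the derivatives $\partial w/\partial\mu_i|_{\mu=0}$, and the fields whose terms all have degree at least $2s+2$.

Completeness is invariant. A reparametrization preserves the span of the derivatives. An equivalence independent of $\mu$ maps each of the three spaces onto its counterpart. An equivalence that is the identity at $\mu=0$ changes each derivative by some $Gw_0$. By \eqref{inf} and \eqref{rank}, a non-degenerate perturbation is complete.

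Now let $w$ have the shortened form. Work modulo fields of grade greater than $s$; these include the third space. Counting monomials shows that the quotient has dimension $4s+6$. The derivatives lie in the span of $B_0,\dots,B_{s-2},A_{-1},\dots,A_{2s-1}$, which has dimension $3s$. Only generators of grade at most $0$ contribute to $Gw_0$, and they form a space of dimension $s+6$. One of them, $\big((s+1)x\partial_x+y\partial_y,\,-s\big)$, multiplies a field of grade $d$ by $d-s$ and so contributes nothing. Since $3s+(s+5)<4s+6$, the family $w$ is not complete.
\end{proof}

For $N>r_1$, the family \eqref{PNF} remains complete when the parameter in front of $y^{r_1+1}$ is set to zero. It then has exactly the rank prescribed in \cite{GM}, so it is a counterexample to the printed statement under that count as well. The slip occurs in the proof of \cite[Lemma 5.2]{GM}, which uses \cite[Lemma 3.2]{GM} with $m=n=0$; the coefficient $a^s_{0,0}$ of $A_{2s}$ there is zero.

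\begin{exm}
Two uses of \eqref{rel} give
\[
B_k\wedge\B=-x^2y^k\equiv-\frac{k(k-s)}{(k+1)(k+s+2)}\,y^{k+2s+2}.
\]
By \eqref{Aj} and Lemma \ref{wedge}, the field $B_k+\frac{k(k-s)}{(k+1)(s+2)}A_{k+s}$ is removable for $k\ge s-1$. For $s=1$ and $b_1=1$ this yields $\alpha_3=a_3-\frac29b_2$, the value found in \cite[Proposition 6.2]{GM}.

Continue with $s=1$, so that $\rho=4$ and $K=\{6,8,10,\dots\}$, and take $N=8$. If $\alpha_3\ne0$, then $r=3$ and the indices $j_i$ are $1,2,3,4,7$. If $\alpha_3=0$ and $\alpha_5\ne0$, then $r=5$ and they are $1,2,3,4,5$. These give the monomials of the two normal forms in \cite[Proposition 6.2]{GM}, and both of those forms contain the term $\mu_4y^3$ of index $2s$.

Finally, suppose that $\alpha_3=\alpha_5=0$ and $\alpha_4\alpha_7\ne0$. Then $r_1=\rho$ and $r_2=7>2s^2+4s$, a case not covered by \cite{GM}. Theorem \ref{main} applies with $r=7$ and removes $y^{10}\partial_x$ from every perturbation.
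\end{exm}

\end{document}
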